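\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Lattice points in elliptic paraboloids via Weyl differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Chamizo and Pastor on the optimal exponent $d-2$ in the lattice point problem for elliptic paraboloids in $\R^d$, $d\ge3$. Cauchy's inequality and one Weyl differencing take the place of theta functions and the circle method. The proof also removes one of the two rationality hypotheses of the theorem.
\end{abstract}

\maketitle

\pagestyle{plain}

\section{Introduction}

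For a compact set $\mathcal{K}\subset\R^d$ of volume $|\mathcal{K}|$, let $\mathcal{N}(R)$ be the number of points of $\Z^d$ in the dilate $R\mathcal{K}$. The lattice point problem for $\mathcal{K}$ asks for the value of
\[
\alpha_{\mathcal{K}}=\inf\big\{\alpha>0\;:\;\mathcal{N}(R)-|\mathcal{K}|R^d=O(R^\alpha)\big\}.
\]
It is known that $\alpha_{\mathcal{K}}=d-2$ for rational ellipsoids when $d\ge4$, and that $\alpha_{\mathcal{K}}\le d-2$ for all ellipsoids when $d\ge5$ \cite{gotze}. Dimension three is much harder. For the ball, Heath-Brown's exponent $21/16$ \cite{HeBr} was lowered only recently, by Bellotti and Kerr \cite{BeKe}, and a wide gap remains to the conjectured value~$1$. The survey \cite{IvKr} describes the classical results.

Parabolic regions are more tractable because they lead to quadratic exponential sums. In the plane, Popov \cite{popov} obtained the sharp exponent $1/2$, and Huang and Li \cite{HuLi} extended his estimate to general parabolas. For $d\ge3$ consider
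\begin{equation}\label{par}
\mathcal{P}=\big\{(\vec{x},y)\in\R^{d-1}\times\R\;:\;|y|\le c-Q(\vec{x}+\vec{\beta})\big\},
\end{equation}
with $c>0$, $\vec{\beta}\in\R^{d-1}$ and $Q$ a positive definite quadratic form with matrix $(a_{ij})$. Kr\"atzel \cite{kr1,kr2} studied the centered case and reached the exponent $d-2$ for rational or diagonal forms when $d\ge5$. Chamizo and Pastor \cite[Theorem~1.1]{ChPa} proved $\alpha_{\mathcal{P}}\le d-2$ for all $d\ge3$ and all $\vec\beta$, provided that both $a_{12}/a_{11}$ and $a_{22}/a_{11}$ are rational. They also showed that equality holds for centered rational paraboloids. We give a short proof of their theorem, in which the condition on $a_{22}/a_{11}$ turns out to be unnecessary.

\begin{theorem}\label{main}
Let $d\ge3$ and suppose that $a_{12}/a_{11}\in\Q$. Then $\alpha_{\mathcal{P}}\le d-2$. When $Q$ and $c$ are rational and $\vec{\beta}=0$, we have $\alpha_{\mathcal{P}}=d-2$.
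\end{theorem}

In particular the upper bound holds for every diagonal form, such as $x_1^2+\sqrt2\,x_2^2$ in the case $d=3$.

The difficulty lies in a quadratic exponential sum over the lattice points of an ellipse. In \cite[\S3]{ChPa} it is estimated by means of the modular transformation law of a theta function, bounds for Gauss sums and a Farey dissection. Our observation is that the indicator function of the ellipse is essentially a sum of $O(\log R)$ triangular weights, each of which allows the two variables to be separated by Cauchy's inequality. What is left is the sum that appears for a parabola in the plane. Neither modular forms nor rational approximations of the frequency are needed. Beyond calculus, we quote only the divisor bound and the Erd\H{o}s--Tur\'an inequality.

The reduction to exponential sums on two-dimensional slices follows \cite[\S4]{ChPa}. The combination of Weyl differencing with the divisor bound is classical, and it was applied to the parabola in \cite{HuLi}. Separating variables through a convolution is the idea behind the double large sieve of Bombieri and Iwaniec \cite{BoIw}; here we retain the oscillation in the resulting sums.

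\

In \S2 we estimate the exponential sum, and in \S3 we deduce the first assertion of Theorem~\ref{main} in all dimensions at once. The second assertion is proved in \S4.

\

We write $e(t)=e^{2\pi i t}$, $t_+=\max(t,0)$, $\psi(t)=t-\lfloor t\rfloor-1/2$, and $\|t\|$ for the distance from $t$ to $\Z$, with the convention $\min(H,0^{-1})=H$. The notations $f\ll g$ and $f=O(g)$ are equivalent, and $f=\Omega(g)$ means that $f/g$ does not tend to zero. The letter $\epsilon$ stands for any positive number, not always the same one, and implied constants may depend on it.

\section{Summation over ellipses}

Fix $a_1,a_2,C>0$. Given $R\ge2$, $0\le X\le CR^2$ and $\xi_1,\xi_2\in\R$, put
\begin{equation}\label{defS}
G(u,v)=X-a_1(u+\xi_1)^2-a_2(v+\xi_2)^2,
\qquad
S(\theta)=\sum_{\substack{(u,v)\in\Z^2\\ G(u,v)\ge0}}e\big(\theta G(u,v)\big).
\end{equation}
The implied constants in this section do not depend on $R$, $X$, $\xi_1$, $\xi_2$ or $\theta$.

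\begin{proposition}\label{ellipse}
We have
\[
\sum_{1\le m\le R}\frac1m\,\big|S(m/R)\big|\ll R^{1+\epsilon}.
\]
\end{proposition}

Choose an integer $H$ with $R\le H\ll R$, and sets $I_1$, $I_2$ of $H$ consecutive integers, such that $I_1\times I_2$ contains every lattice point with $G\ge0$. The proof uses the functions
\[
\Lambda(t)=(1-|t|)_+
\qquad\text{and}\qquad
W(\theta)=\sum_{j=1}^2\ \sum_{0\le h<H}\min\big(H,\|2a_jh\theta\|^{-1}\big).
\]

\begin{lemma}\label{weyl}
Uniformly for $L>0$ and $\theta\in\R$,
\[
\sum_{u\in I_1}\sum_{v\in I_2}\Lambda\Big(\frac{G(u,v)}{L}-1\Big)\,e\big(\theta G(u,v)\big)\ll W(\theta).
\]
\end{lemma}

\begin{proof}
Write $G(u,v)-L=p_1(u)+p_2(v)$, where $p_j$ is a real quadratic polynomial with leading coefficient $-a_j$. Let $\chi$ be the indicator function of $[-1/2,1/2]$ and
\[
F_j(s)=\sum_{u\in I_j}\chi\big(s-p_j(u)/L\big)\,e\big(\theta p_j(u)\big).
\]
Since $\chi$ is even and $\int_\R\chi(s-t)\chi(s-t')\,ds=\Lambda(t-t')$, the sum in the statement is $e(\theta L)\int_\R F_1(s)F_2(-s)\,ds$. Its modulus is therefore at most $\frac12\int_\R\big(|F_1|^2+|F_2|^2\big)$. By the same identity,
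\[
\int_\R|F_j(s)|^2\,ds=\sum_{|h|<H}\ \sum_{u\in I_j\cap(I_j-h)}\Lambda\big(\ell_h(u)/L\big)\,e\big(\theta\ell_h(u)\big),
\]
where $\ell_h(u)=p_j(u+h)-p_j(u)$ is an affine function of $u$ with slope $-2a_jh$. The inner sum is thus a geometric progression with at most $H$ terms, multiplied by a weight that is bounded by $1$ and has total variation at most $2$. By partial summation it is $O\big(\min(H,\|2a_jh\theta\|^{-1})\big)$.
\end{proof}

\begin{lemma}\label{divisor}
We have $\sum_{1\le m\le R}W(m/R)/m\ll R^{1+\epsilon}$.
\end{lemma}

\begin{proof}
The terms with $h=0$ contribute $O(R\log R)$. In the others put $l=hm$ and $k=\lceil l/H\rceil$, so that $k\le m$. By the divisor bound each $l\ll R^2$ comes from $O(R^\epsilon)$ pairs $(h,m)$. Hence these terms contribute
\[
\ll R^\epsilon\sum_{j=1}^2\ \sum_{1\le k\le R}\frac1k\sum_{(k-1)H<l\le kH}\min\big(H,\|2a_jl/R\|^{-1}\big).
\]
In the innermost sum the numbers $2a_jl/R$ are $\gg1/H$ apart and lie in an interval of length $O(1)$. So for each integer $i\ge0$ only $O(1)$ of them satisfy $i\le H\|2a_jl/R\|<i+1$, and that sum is $\ll\sum_{0\le i\le H}H/(i+1)\ll R\log R$.
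\end{proof}

\begin{proof}[Proof of Proposition~\ref{ellipse}]
Let $\rho(t)=\min(t_+,1)$. This agrees with the indicator function of $[0,\infty)$ except on $[0,1)$. For each $v\in I_2$, the condition $0\le G(u,v)<1$ confines $u$ to two intervals of length at most $a_1^{-1/2}$. Therefore
\begin{equation}\label{ramp}
S(\theta)=\sum_{u\in I_1}\sum_{v\in I_2}\rho\big(G(u,v)\big)\,e\big(\theta G(u,v)\big)+O(R).
\end{equation}
Now $\rho(t)-\rho(t/2)=\frac12\Lambda(t-1)$ for all $t$, and $\rho(t)=\Lambda(t-1)$ for $t\le1$. Choose a positive integer $J\ll\log R$ with $2^J\ge X$. Telescoping, we get
\[
\rho(t)=\frac12\sum_{i=0}^{J-1}\Lambda\Big(\frac{t}{2^i}-1\Big)+\Lambda\Big(\frac{t}{2^J}-1\Big)
\qquad\text{for }t\le X.
\]
Insert this in \eqref{ramp} and apply Lemma~\ref{weyl} to each of the $J+1$ terms. Since $W(\theta)\ge H\ge R$, the result is $S(\theta)\ll W(\theta)\log R$, and Lemma~\ref{divisor} completes the proof.
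\end{proof}

\section{Paraboloids}

The first assertion of Theorem~\ref{main} is contained in the following estimate, which has the same uniformity as the one in \cite[\S4]{ChPa}.

\begin{theorem}\label{upper}
Fix $d\ge3$, $C>0$ and a positive definite form $Q$ in $d-1$ variables with $a_{12}/a_{11}\in\Q$. Then the paraboloid \eqref{par} satisfies
\[
\mathcal{N}(R)=|\mathcal{P}|R^d+O\big(R^{d-2+\epsilon}\big)
\]
for $R\ge1$, with a constant independent of $c\in(0,C]$ and $\vec{\beta}\in\R^{d-1}$.
\end{theorem}

\begin{proof}
We may assume $R\ge2$. The dilate $R\mathcal{P}$ is given by $|y|\le f(\vec{x})$, where $f(\vec{x})=cR-Q(\vec{x}+R\vec{\beta})/R$. The set where $f\ge0$ lies in a cube of side $O(R)$. Above each $\vec{n}\in\Z^{d-1}$ in this set there are $2\lfloor f(\vec{n})\rfloor+1$ lattice points, so
\begin{equation}\label{split}
\mathcal{N}(R)=2\sum_{\vec{n}}f(\vec{n})_+-2\sum_{f(\vec{n})\ge0}\psi\big(f(\vec{n})\big).
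\end{equation}

Let $g$ be the restriction of $f$ to a line parallel to a coordinate axis. On the interval where $g\ge0$ the derivative $g'$ is monotone and $O(1)$, and $g$ vanishes at the endpoints. Euler's summation formula and the second mean value theorem give
\[
\sum_{n\in\Z}g(n)_+-\int_\R g(t)_+\,dt=\int_{g\ge0}\psi(t)g'(t)\,dt\ll1.
\]
We use this to replace sums by integrals, one coordinate at a time. Each step costs $O(R^{d-2})$, because the other $d-2$ variables range over intervals of length $O(R)$. Hence the first term on the right of \eqref{split} is $2\int f_++O(R^{d-2})=|\mathcal{P}|R^d+O(R^{d-2})$.

For the second term we use the Erd\H{o}s--Tur\'an inequality in the following standard form (see \cite[Ch.~1]{montgomery} or \cite[Lemma~1]{HuLi}). For real $t_1,\dots,t_K$ and any integer $M\ge1$,
\[
\sum_{i=1}^K\psi(t_i)\ll\frac KM+\sum_{m=1}^M\frac1m\Big|\sum_{i=1}^Ke(mt_i)\Big|,
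\]
with an absolute constant. Here $K\ll R^{d-1}$, and we take $M=\lfloor R\rfloor$. It remains to show that
\begin{equation}\label{goal}
\sum_{1\le m\le R}\frac1m\Big|\sum_{f(\vec{n})\ge0}e\big(mf(\vec{n})\big)\Big|\ll R^{d-2+\epsilon}.
\end{equation}

Let $a_{12}/a_{11}=r/q$ with $r,q\in\Z$ and $q\ge1$. Write $\vec{x}=(x_1,x_2,\vec{x}\,')$, where $\vec{x}\,'$ is absent if $d=3$. Completing the square twice,
\[
Q(\vec{x})=a_{11}\Big(x_1+\frac rq\,x_2+\lambda_1(\vec{x}\,')\Big)^2+b\big(x_2+\lambda_2(\vec{x}\,')\big)^2+Q'(\vec{x}\,'),
\]
with $b>0$, linear forms $\lambda_1,\lambda_2$, and $Q'$ positive definite. Every $\vec{n}\in\Z^{d-1}$ can be written uniquely as
\[
\vec{n}=(u-rv,\;qv+w,\;\vec{n}\,')
\qquad\text{with}\quad u,v,w\in\Z,\quad 0\le w<q,\quad\vec{n}\,'\in\Z^{d-3},
\]
and then $n_1+rn_2/q=u+rw/q$ does not involve $v$. Thus, for fixed $(w,\vec{n}\,')$, we have $Rf(\vec{n})=G(u,v)$ as in \eqref{defS}, with
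\[
a_1=a_{11},\qquad a_2=bq^2,\qquad X=cR^2-Q'(\vec{n}\,'+R\vec{\beta}\,')\le CR^2
\]
and some real $\xi_1,\xi_2$. Only the $O(R^{d-3})$ pairs $(w,\vec{n}\,')$ with $X\ge0$ contribute to the inner sum in \eqref{goal}, and each contributes the corresponding $S(m/R)$. Proposition~\ref{ellipse} now gives \eqref{goal}.
\end{proof}

\section{An $\Omega$-result}

The second assertion of Theorem~\ref{main} follows from Theorem~\ref{upper} and the next proposition. In \cite[\S5]{ChPa} the lower bound is obtained by counting boundary points through representation numbers of quadratic forms, which gives an additional unbounded factor when $d\le5$. To determine the exponent it is enough to adapt the classical gap argument for rational ellipsoids.

\begin{proposition}
If $Q$ and $c$ are rational and $\vec{\beta}=0$, then the error term $\mathcal{E}(R)=\mathcal{N}(R)-|\mathcal{P}|R^d$ is $\Omega(R^{d-2})$.
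\end{proposition}

\begin{proof}
Here $\mathcal{N}(R)$ counts the $(\vec{n},k)\in\Z^{d-1}\times\Z$ with $Q(\vec{n})+R|k|\le cR^2$. Let $D$ be a common denominator of $c$ and the coefficients of $Q$. For a positive integer $R$, define $T>R$ by $cT^2=cR^2+1/(2D)$. If $(\vec{n},k)$ is counted by $\mathcal{N}(T)$, then $Q(\vec{n})+R|k|-cR^2$ is at most $1/(2D)$ and is an integer multiple of $1/D$, so it is at most $0$. Hence $\mathcal{N}(T)\le\mathcal{N}(R)$ and
\[
\mathcal{E}(R)-\mathcal{E}(T)\ge|\mathcal{P}|\,(T^d-R^d)\ge|\mathcal{P}|\,R^{d-2}(T^2-R^2)=\frac{|\mathcal{P}|}{2cD}\,R^{d-2}.
\]
Since $T\sim R$ as $R\to\infty$, the result follows.
\end{proof}

\end{document}
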